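\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setcitestyle{authoryear,open={(},close={)}}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Cy}{\mathcal{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Core-Stable Kidney Exchange with Few Altruistic Donors:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A kidney exchange among hospitals may have an empty core, but additional altruistic donors can make it stable. Cs\'aji and Nguyen proved that, under random compatibilities and any fixed bound on cycle length, logarithmically many donors are enough. We give a short proof of their theorem that uses only Brouwer's fixed-point theorem, a dimension count, and a greedy procedure. The idea is to fix stable transplant targets before the compatibilities are drawn. The proof also gives more: the expected number of donors is bounded independently of market size, with an exponential tail.
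\end{abstract}

\smallskip
\noindent\textbf{Keywords:} kidney exchange; supplemented core; altruistic donors; random graphs; greedy matching

\section{Introduction}\label{sec:introduction}

Hospitals that pool their donor--patient pairs can perform more transplants. The pool is at risk, however, if some of them would all do better by trading among themselves. An exchange that no coalition can improve upon in this way is in the core, and the core may be empty. \citet{CN} proposed to restore stability with altruistic donors who are available to the platform but not to a deviating coalition, and asked how many are needed.

They showed that the number can be linear in the number $m$ of vertices of the compatibility graph. Their main theorem says that random markets behave much better. Suppose that there are $g$ groups of vertices, that every positive compatibility probability is at least $p$, and that cycles have length at most $\Delta$. Then $C(g,p,\Delta)\log(m+2)$ donors suffice, in expectation and with probability at least $1-(m+2)^{-4}$, and the exchange can be taken Pareto-optimal. This is their Theorem~7; their Theorems~3 and~4 are the cases $\Delta=2$ and $\Delta=3$.

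Their proof applies Scarf's lemma to the realized graph. The resulting fractional exchange depends on the random arcs, so they show that \emph{all} fractional exchanges can be rounded at once. To do so they aggregate cycles into patterns, solve a maximum-cost flow problem, take a union bound over families of disjoint paths, and apply Hall's theorem in stages. The logarithm comes from the union bound.

We change the order of the steps. We first compute stable transplant targets in the graph of all arcs that \emph{could} appear. Coalitions have fewer options in the realized graph, so the targets are stable for every realization. A dimension count turns the targets into a set of vertices to be covered and a list of cycles to be imitated. Only then do we look at the random arcs. They are still independent, so we can build the cycles greedily, and the expected number of failures is bounded by a geometric series. No patterns, flows, union bounds, or matching theorems are needed, and one argument covers every $\Delta\ge2$. We also obtain the targets directly from Brouwer's theorem, without Scarf's lemma.

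The conclusion is stronger than the original one. The expected number of donors is at most $2g\Delta/p^2$, whatever the numbers of vertices and organizations. The logarithmic high-probability bound is a special case of an exponential tail estimate.

Section~\ref{sec:model} gives the model and two deterministic lemmas, Section~\ref{sec:upper} proves the theorem, and Section~\ref{sec:conclude} lists open questions. The Appendix contains two complements that the proof does not use.

\subsection*{Related Literature}

The only earlier proof of the theorem that we know is that of \citet{CN}. We keep its outline: find fractional targets, round, and cover the shortfall with donors. That outline follows the relax-and-round method of \citet{NV}. The statement of our Lemma~\ref{lem:targets} is essentially Lemma~2 of \citet{CN}. We also take from them the division of vertices into interchangeable types, and the observation that a tight organization constraint cannot contain exactly one fractional vertex. Our contribution is to compute the targets before the arcs are drawn and to give shorter arguments for each step.

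Fractional core outcomes go back to \citet{Scarf}, and \citet{Zhou} and \citet{KY} derive his core theorem from Brouwer's. Our fixed-point map is the usual projection map for variational inequalities in the sense of \citet{HS}. Counting the fractional coordinates of an extreme point is a standard rounding device \citep{LST}. That finitely many types leave only a small remainder is the idea behind the approximate cores of \citet{KW}.

On the probabilistic side, \citet{AR} and \citet{TP} compare a random market with an idealized one constrained only by blood types, in order to study efficiency and the incentives of single hospitals. The geometric series for greedy matching in a random bipartite graph appears, for example, in \citet{MJ}. Our Lemma~\ref{lem:greedy} adapts that calculation to cycles and several types.

\section{Model and Preliminaries}\label{sec:model}

We use the \emph{partition exchange economy} of \citet{CN}. A set $V$ of $m\ge1$ vertices is partitioned into sets $V^1,\dots,V^n$, owned by organizations $1,\dots,n$. The vertices in $U^i\subseteq V^i$ have a patient. The other vertices of $V^i$ are altruistic donors. Logarithms are natural, and we write $x(S):=\sum_{v\in S}x_v$.

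\paragraph{Compatibility graphs.}
The compatibility graph $\G$ is a loopless directed graph on $V$. An arc $(u,v)$ means that the donor of $u$ can give to the patient of $v$. An altruistic donor has a dummy patient, and so receives an arc from every other vertex.

In the \emph{random model}, each vertex belongs to one of $g$ groups. An arc from a vertex of group $\alpha$ to a different, non-altruistic vertex of group $\beta$ is present with probability $p_{\alpha\beta}$, independently of all other arcs. Every positive $p_{\alpha\beta}$ is at least $p\in(0,1]$. Only the arcs are random.

The \emph{support graph} $\Hs$ consists of all arcs that have positive probability. It is not random, and it contains $\G$. Splitting each group into its altruistic and non-altruistic vertices partitions $V$ into $t\le2g$ \emph{types} $V_\theta$.\footnote{Patients without a donor form groups whose outgoing probabilities $p_{\alpha\beta}$ are zero.} Apart from independence, we use only the following property.
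\begin{itemize}
\item[(T)] If $(w,w')$ is an arc of $\Hs$, and distinct vertices $v,v'$ have the types of $w,w'$ respectively, then $(v,v')$ is an arc of $\G$ with probability at least $p$.
\end{itemize}

\paragraph{Exchanges.}
Fix $\Delta\ge2$. An \emph{exchange} $\Ex$ in a directed graph is a set of vertex-disjoint directed cycles of length at most $\Delta$. The utility $u_i(\Ex)$ is the number of vertices of $U^i$ that it covers. A \emph{fractional exchange} gives a weight $y_c\ge0$ to each directed cycle $c$ of length at most $\Delta$, so that every vertex has \emph{coverage} $x_v:=\sum_{c\ni v}y_c\le1$.

\begin{definition}
Extend $\G$ by a set of additional altruistic donors, and let $\Ex$ be an exchange in the extended graph. A nonempty coalition $P$ of organizations \emph{blocks} $\Ex$ if some exchange $F$ in $\G[\bigcup_{i\in P}V^i]$ has $u_i(F)>u_i(\Ex)$ for all $i\in P$. If no coalition blocks it, $\Ex$ is in the \emph{supplemented core}. It is \emph{Pareto-optimal} if no exchange in the extended graph is at least as good for all organizations and better for one.
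\end{definition}

Let $d(\G)$ be the least number of additional donors for which a supplemented-core exchange exists. As in \citet{CN}, these donors may be chosen compatible with the patients they serve. One additional donor can therefore cover any one uncovered patient, by a cycle of length two.

\subsection{Supplementary Lemmas}\label{sec:lemmas}

The next two lemmas hold for any loopless directed graph $\Hs$ on $V$ and any partition of $V$ into $t$ types. The first produces the targets. It uses Brouwer's theorem: every continuous map from a finite-dimensional cube to itself has a fixed point.

\begin{lemma}[Stable targets]\label{lem:targets}
There are integers $b_1,\dots,b_n\ge0$ such that
\begin{itemize}
\item[(a)] no nonempty coalition $P$ has an exchange $F$ in $\Hs[\bigcup_{i\in P}V^i]$ with $u_i(F)>b_i$ for all $i\in P$;
\item[(b)] some fractional exchange in $\Hs$ has coverage $x$ with $x(U^i)\ge b_i$ for all $i$.
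\end{itemize}
\end{lemma}

\begin{proof}
For a nonempty exchange $F$ in $\Hs$, let $P(F)$ be the set of organizations that own a vertex of $F$. Call $F$ a \emph{deviation} if $u_i(F)\ge1$ for all $i\in P(F)$. Given a weight $\lambda_F\in[0,1]$ for each deviation, put
\[
z_i:=\sum_F\lambda_F\,u_i(F),
\qquad
\delta_F:=\min_{i\in P(F)}\bigl(u_i(F)-z_i\bigr).
\]
Replacing each $\lambda_F$ by the point of $[0,1]$ nearest to $\lambda_F+\delta_F$ is a continuous map of the cube to itself. Take a fixed point, and set $b_i:=\lfloor z_i\rfloor$. At this point, $\delta_F>0$ forces $\lambda_F=1$, and $\delta_F<0$ forces $\lambda_F=0$.

An exchange $F$ violating (a) would be a deviation with $u_i(F)\ge b_i+1>z_i$ for all $i\in P(F)$. Then $\delta_F>0$, so $\lambda_F=1$, and hence $z_i\ge u_i(F)$. This is a contradiction.

For (b), note that $\lambda_F>0$ implies $\delta_F\ge0$, and thus $u_i(F)\ge\max\{z_i,1\}$ for all $i\in P(F)$. So for every $i$,
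\[
z_i=\sum_{F:\,i\in P(F)}\lambda_F\,u_i(F)\ \ge\ \max\{z_i,1\}\sum_{F:\,i\in P(F)}\lambda_F .
\]
The deviations involving $i$ therefore have total weight at most $1$, and so do those covering any given vertex of $V^i$. Hence $y_c:=\sum_{F\ni c}\lambda_F$ is a fractional exchange, and its coverage satisfies $x(U^i)=z_i\ge b_i$.
\end{proof}

The second lemma selects a set $W$ of vertices to be covered and a list $L$ of cycles. The listed cycles may overlap or repeat, since only the types along them will matter.

\begin{lemma}[Rounding]\label{lem:round}
Let $b_1,\dots,b_n$ be integers satisfying Lemma~\ref{lem:targets}(b). There are a set $W\subseteq V$ and a list $L$ of cycles of $\Hs$, each of length at most $\Delta$, such that
\begin{itemize}
\item[(i)] $|W\cap U^i|\ge b_i$ for every organization $i$;
\item[(ii)] $\sum_{c\in L}|c\cap V_\theta|\le|W\cap V_\theta|$ for every type $\theta$;
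\item[(iii)] $\sum_{c\in L}|c|\ge|W|-\Delta t$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Cy$ be the set of cycles of $\Hs$ of length at most $\Delta$. Consider all $x\in[0,1]^V$ and $y\in\mathbb R_{\ge0}^{\Cy}$ with
\[
x(U^i)\ge b_i\quad\text{for all }i,
\qquad
x(V_\theta)=\sum_{c\in\Cy}|c\cap V_\theta|\,y_c\quad\text{for all }\theta .
\]
This polyhedron is bounded, and it is nonempty by (b). Take an extreme point $(x,y)$. Suppose that it has $f$ coordinates with $0<x_v<1$ and $\ell$ coordinates with $y_c>0$, and call these coordinates \emph{free}.

Since $b_i$ is an integer, a tight constraint $x(U^i)=b_i$ that contains a free coordinate contains at least two. The sets $U^i$ are disjoint, so there are at most $f/2$ such constraints. Together with the type equations, at most $f/2+t$ tight constraints involve free coordinates. If the free coordinates outnumbered them, we could move from $(x,y)$ in two opposite directions within the polyhedron. Hence $f+\ell\le f/2+t$, that is, $f/2+\ell\le t$.

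Let $W:=\{v:x_v>0\}$, and let $L$ contain $\lfloor y_c\rfloor$ copies of each $c$. Then (i) and (ii) follow from $|W\cap S|\ge x(S)$. Since $x(V)=\sum_c|c|\,y_c$ and $\Delta\ge2$,
\[
|W|-\sum_{c\in L}|c|
=\bigl(|W|-x(V)\bigr)+\sum_{c\in\Cy}|c|\bigl(y_c-\lfloor y_c\rfloor\bigr)
\le f+\Delta\ell\le\Delta t. \qedhere
\]
\end{proof}

\section{Upper Bounds}\label{sec:upper}

We now return to the random model, with $\Hs$ the support graph. Pairwise and cyclic exchange are treated together.

\begin{theorem}\label{thm:main}
In a partition exchange economy with cycle-length bound $\Delta\ge2$ and a compatibility graph drawn from the random model,
\[
\mathbb E[d(\G)]\le\frac{2g\Delta}{p^2}
\qquad\text{and}\qquad
\Pr\Bigl(d(\G)>\frac{4g\Delta}{p^2}+\Delta s\Bigr)\le e^{-s}\quad\text{for all }s\ge0 .
\]
In particular, with $C:=8g\Delta/p^2$,
\[
\mathbb E[d(\G)]\le C\log(m+2)
\qquad\text{and}\qquad
\Pr\bigl(d(\G)\le C\log(m+2)\bigr)\ge1-(m+2)^{-4}.
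\]
These bounds hold even if the exchange is required to be Pareto-optimal.
\end{theorem}

It remains to imitate the listed cycles by disjoint cycles of $\G$.

\begin{lemma}[Greedy realization]\label{lem:greedy}
Let $W$ and $L$ be as in Lemma~\ref{lem:round}, fixed before $\G$ is drawn, and put $\mu:=t(p^{-2}-1)$. Then $\G[W]$ has an exchange covering at least $\sum_{c\in L}|c|-\Delta X$ vertices, where the random variable $X$ satisfies $\mathbb E[X]\le\mu$ and $\mathbb E[e^X]\le e^{2\mu}$.
\end{lemma}

\begin{proof}
Order $W$, and keep a pool of vertices, initially $W$. For each listed cycle $(w_1,\dots,w_k)$ in turn, play a round of $k$ steps. In step $j$, the \emph{candidates} are the pool vertices of the same type as $w_j$, and one of them, $v_j$, is removed from the pool as follows.
\begin{itemize}
\item For $j=1$, take the first candidate.
\item For $j\ge2$, reveal for each candidate $v$ whether the arc $(v_{j-1},v)$ is in $\G$. If $j=k$, also reveal $(v,v_1)$. Take the first candidate for which these one or two arcs are present. If there is none, the step \emph{fails}; take the first candidate anyway.
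\end{itemize}
A round with no failure yields a cycle $(v_1,\dots,v_k)$ of $\G$, and these cycles are disjoint. If $X$ is the number of failed steps, they cover at least $\sum_{c\in L}|c|-\Delta X$ vertices.

No arc is revealed twice. Indeed, an arc is revealed only when exactly one of its ends has left the pool. If its tail leaves first, it can be revealed only in the next step. If its head leaves first, it can be revealed only in the last step of that round. By independence and (T), a step with $r$ candidates therefore fails with probability at most $(1-p^2)^r$, conditionally on everything revealed earlier.

Every step removes one vertex of a prescribed type, whether or not it fails. The successive steps of type $\theta$ thus have exactly $|W\cap V_\theta|,\ |W\cap V_\theta|-1,\dots$ candidates, and these numbers are positive by (ii). So the failure bounds $q_1,q_2,\dots$ of the steps are not random, and
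\[
\mathbb E[X]\le\sum_j q_j\le t\sum_{r\ge1}(1-p^2)^r=\mu .
\]
Conditioning on one step at a time also gives $\mathbb E[e^X]\le\prod_j\bigl(1+(e-1)q_j\bigr)\le e^{2\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemmas~\ref{lem:targets} and~\ref{lem:round} to the support graph $\Hs$. The resulting $b$, $W$ and $L$ are not random, so Lemma~\ref{lem:greedy} applies. By (iii), it gives an exchange in $\G$ that leaves at most $\Delta(t+X)$ vertices of $W$ uncovered. Cover each patient among them with one additional donor. By (i), every organization $i$ now receives at least $b_i$ transplants.

Among the exchanges in this extended graph that meet all the targets $b_i$, choose one of maximum total utility. It is Pareto-optimal. No coalition blocks it, by Lemma~\ref{lem:targets}(a) and the inclusion $\G\subseteq\Hs$. Hence
\[
d(\G)\le\Delta(t+X).
\]
The right side has expectation at most $\Delta(t+\mu)=\Delta t/p^2\le2g\Delta/p^2$. Markov's inequality for $e^X$ gives $\Pr(X>2\mu+s)\le e^{-s}$, and $t+2\mu\le4g/p^2$, which proves the tail bound. For the logarithmic bounds, take $s=4\log(m+2)$ and use $\log(m+2)\ge1$.
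\end{proof}

\begin{remark}\label{rem:types}
Suppose that $\G$ is deterministic, and that the presence of an arc depends only on the types of its ends, of which there are $t$. Then (T) holds with $\Hs=\G$ and $p=1$, and the proof gives $d(\G)\le\Delta t$. The bound $(3t+1)(\Delta-1)n$ in Theorem~8 of \citet{CN} can thus be replaced by one that does not depend on the number of organizations.
\end{remark}

\section{Conclusions}\label{sec:conclude}

Stable transplant targets can be set from ownership and group data alone. Meeting them takes a bounded expected number of altruistic donors, however large the market is. For fixed $\Delta$, the linear dependence on $g$ cannot be improved: put each vertex in its own group in the lower-bound instances of \citet[Theorem~1]{CN}. We have not determined the best dependence on $p$ and $\Delta$. Like the original proof, ours rests on a fixed-point argument and gives no polynomial-time method for finding the targets.

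\appendix
\begin{center}
\large APPENDIX
\end{center}

\section{Pairwise Exchange in Arbitrary Graphs}\label{app:pairwise}

For $\Delta=2$, Cs\'aji and Nguyen deduce their logarithmic bound from a deterministic one. Theorem~\ref{thm:main} bypasses that result, but it too has a short proof. Regard $\G$ as the undirected graph of mutual compatibilities, so that exchanges are matchings. Let $\nu(\G)$ be the largest number of vertex-disjoint odd cycles no two of which are joined by an edge.

\begin{theorem}[{\citealp[Theorem~2]{CN}}]
If $\Delta=2$, some Pareto-optimal supplemented-core exchange uses at most $\nu(\G)$ additional donors.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:targets} to $\G$ itself, obtaining targets $b_i$ and a fractional matching $y$ with coverage $x$. Form a network from the paths
\[
\text{source}\to i\to v\to w'\to\text{sink}
\qquad(v\in U^i,\ vw\text{ an edge of }\G),
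\]
where $w'$ is a copy of $w$. The arc into $i$ has capacity $b_i$, and all other arcs have capacity $1$. Sending $y_{vw}\,b_i/x(U^i)$ along each path (nothing if $b_i=0$) is feasible and saturates the source. A network with integer capacities has an integral maximum flow. We thus obtain a set $W\subseteq\bigcup_iU^i$ with $|W\cap U^i|=b_i$, and an injection $\sigma:W\to V$ that sends each vertex to a neighbor.

The arcs $v\to\sigma(v)$ form disjoint paths and cycles, and the last vertex of each path is outside $W$. Alternate edges therefore cover all vertices of $W$ on the paths and the even cycles. While two remaining odd cycles are joined by an edge, use that edge and match the rest of both cycles. At most $\nu(\G)$ odd cycles remain, and each can be covered with one additional donor. All targets are now met, and we finish as in Theorem~\ref{thm:main}.
\end{proof}

\section{Ownership Chosen After the Arcs}\label{app:uniform}

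In the theorem of \citet{CN}, as in Theorem~\ref{thm:main}, only the arcs are random. Their proof also gives a logarithmic bound when the partition into organizations may depend on $\G$. We recover this variant by replacing Lemma~\ref{lem:greedy} with a single union bound.

\begin{theorem}
In the random model, let $h:=\lceil(\Delta+4)p^{-\Delta}\log(m+2)\rceil$. With probability at least $1-(m+2)^{-4}$, every partition of $V$ into organizations admits a Pareto-optimal supplemented-core exchange with at most $\Delta t(1+\Delta h)$ additional donors.
\end{theorem}

Since $m$ donors always suffice, a logarithmic bound in expectation follows as well.

\begin{proof}
Let $S_1,\dots,S_k$, with $2\le k\le\Delta$, be disjoint sets of size $h$, where $S_j$ lies in the type of the $j$-th vertex of some $k$-cycle of $\Hs$. Label each set by $\mathbb Z_h$. For $(a,a')\in\mathbb Z_h^2$, consider the potential cycle through $S_1,\dots,S_k$ with labels $a,a',a,a',\dots$, except that the last label is $a+a'$ when $k\ge3$. The labels in any two cyclically consecutive positions determine $(a,a')$, so these $h^2$ cycles share no arc. By (T), the probability that none is in $\G$ is at most $\exp(-p^\Delta h^2)\le(m+2)^{-(\Delta+4)h}$. There are at most $\sum_{k=2}^{\Delta}m^{kh}\le(m+2)^{\Delta h}$ choices of the sets. So with probability at least $1-(m+2)^{-4}$, every choice carries a cycle of $\G$.

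Assume this event, fix any partition, and take $b$, $W$ and $L$ from Lemmas~\ref{lem:targets} and~\ref{lem:round}. Start with the pool $W$ and go through $L$. If the pool has at least $\Delta h$ vertices of each type on the current listed cycle, remove from it a cycle of $\G$ with the same sequence of types. Otherwise discard arbitrary pool vertices with that sequence of types, which exist by (ii). Each discard removes a vertex of a type that has fewer than $\Delta h$ left, so there are at most $t\Delta h$ discards. By (iii), at most $\Delta t+\Delta\cdot t\Delta h$ vertices of $W$ are uncovered, and we finish as in Theorem~\ref{thm:main}.
\end{proof}

\end{document}
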